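# Finiteness properties of rearrangement groups: orbits of pairs, and virtually simple examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the standing hypotheses of the Belk–Forrest $F_\infty$ theorem, we prove that a rearrangement group with finitely many orbits on pairs of gluing vertices has type $F_\infty$. This condition holds if and only if the group has type $FP_2$ and has locally supported attracting elements at every vertex. As a consequence, the unboundedly many collapsible subgraphs required by Belk and Forrest can be replaced by three disjoint ones, which is optimal. We also construct, for each $n\ge2$, a virtually simple rearrangement group of type $F_{n-1}$ but not $FP_n$. This answers a question of Witzel and Zaremsky.

## 1. Introduction

### Known results

Belk and Forrest [BF, Theorem 4.1] consider replacement systems with connected replacement graph and finite branching. They prove that the rearrangement group has type $F_\infty$ if, **for every $m$**, all but finitely many graphs in the graph family have at least $m$ collapsible subgraphs.

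Perego and Tarocchi [PT] extend this to hyperedge systems and to groups with self-similar local actions, and they allow contractions that change orientations. Their $F_\infty$ criterion still requires $m$ parallel contractions for every $m$.

Witzel and Zaremsky [WZ] prove that the basilica group is not of type $FP_2$, and they expect that the rabbit groups are not finitely presented either. They ask: *is there a rearrangement group that is virtually simple, finitely presented, but not of type $F_\infty$?* Simple groups of type $F_{n-1}$ but not $F_n$ have since been obtained from Röver–Nekrashevych groups [SWZ] and twisted Brin–Thompson groups [BZ]. To my knowledge, the question for rearrangement groups has remained open.

More is known on the interval. Farley [F1] and Guba–Sapir [GS] prove type $F_\infty$ for diagram groups over finite complexes with finitely many homotopy classes of paths. Golan [Go] treats finitely generated closed subgroups of Thompson's group $F$ with finitely many orbits of dyadic points. She proves that for these groups, type $FP_2$, type $F_\infty$, and having finitely many orbits on pairs are equivalent.

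### New results

A cell is **attracting** for $g$ if $g$ maps it canonically onto a proper subcell of itself. A rearrangement group is **locally attracting** if the following holds for every expansion $E$ of the base graph and every vertex $v$ of $E$: some element supported in the union of the cells of $E$ at $v$ has an attracting cell with endpoint $v$.

**Theorem A.** *Let $\Gamma$ be the rearrangement group of an expanding edge replacement system, possibly coloured, with connected replacement graphs and finite branching. The following are equivalent.*

- *(a) $\Gamma$ has finitely many orbits on pairs of gluing vertices.*
- *(b) $\Gamma$ has finitely many orbits on $k$-tuples of gluing vertices, for every $k$.*
- *(c) $\Gamma$ is locally attracting and of type $F_\infty$.*
- *(d) $\Gamma$ is locally attracting and of type $FP_2$.*

**Corollary B.** *In the setting of Theorem A, suppose that all but finitely many graphs in the graph family have three edge-disjoint collapsible subgraphs. Then $\Gamma$ has type $F_\infty$. Three cannot be replaced by two.*

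This contains [BF, Theorem 4.1], because a collapsible subgraph overlaps only boundedly many others [BF, Lemma 4.13]. Theorem A goes further. It applies to systems that have arbitrarily large expansions with only one collapsible subgraph (Example 6.1).

**Corollary C.** *Let $e\to R$ be a one-colour expanding rule, with $R$ connected and both boundary vertices of degree one. Suppose that either the initial vertex is a source and the terminal vertex is a sink, or an automorphism of $R$ exchanges them. If $R$ is not a tree, then for every nonempty base graph the rearrangement group is not of type $FP_2$.*

This recovers the theorem of [WZ]. It also covers all rabbit groups and the group of the Julia set of $z^{-2}-1$ [BF, Examples 2.3 and 2.4].

**Theorem D.** *For every $n\ge2$ there is a one-colour expanding edge replacement system whose rearrangement group $\Gamma_n$ has type $F_{n-1}$ but not $FP_n$, and whose commutator subgroup $\Gamma_n'$ is simple and of finite index.*

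Taking $n\ge3$ answers the Witzel–Zaremsky question. By [BF, Remark 2.7], the groups $\Gamma_n'$ are simple subgroups of Thompson's group $V$ of type $F_{n-1}$ but not $FP_n$.

The systems in Theorem D have disconnected replacement graphs and infinite branching. We do not treat the self-similar local actions of [PT]. Local attraction is a different hypothesis from Golan's, so Theorem A does not formally contain her theorem.

**Borrowed ideas.** Adding redundant rewriting rules and then retracting comes from diagram groups [F1, GS]. The cocycle in Section 5 is that of Farley and Hughes [F2, Hu], and its use here is motivated by the role of orbits of tuples for wreath products [BCK]. Quasi-retractions were used to limit finiteness properties of simple groups in [SWZ], and with Houghton groups in [BZ].

## 2. Set-up

Section 7 needs edges with a single endpoint, so we allow each colour $c$ to have an arity $r_c\in\{1,2\}$. In Sections 4 and 6, and in Theorem A, all arities are $2$, as in [BF].

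A **graph** is finite and has no isolated vertices, although subgraphs may have them. An edge of colour $c$ has an ordered $r_c$-tuple of endpoints. We write $|G|$ for the number of edges. Paths and connectedness ignore orientations.

A system consists of a base graph $G_0$ and, for each of finitely many colours $c$, a replacement graph $R_c$ with $r_c$ distinct **terminals**. Each $R_c$ has at least two edges, and no edge joins two distinct terminals. Expanding an edge $e$ of colour $c$ replaces it by a copy of $R_c$, whose edges are the **children** of $e$.

Let $\Omega$ be the symbol space of infinite addresses. We use **cell** for the clopen set $C(e)\subseteq\Omega$ of addresses with prefix $e$. A **gluing vertex** is a vertex of some expansion of $G_0$.

A **rearrangement** $G\to H$ is an isomorphism from an expansion of $G$ to an expansion of $H$, taken up to simultaneous further expansion. It acts on gluing vertices. It also acts on symbol spaces by prefix replacement, and this action determines it. The rearrangements $G_0\to G_0$ form the rearrangement group $\Gamma$ [BF, §1.4]. Supports of elements are taken in $\Omega$.

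A **marked graph** is a graph $G$ with a rearrangement $G\to G_0$, taken up to isomorphisms that respect the marking. Such isomorphisms are unique, so a marked graph has well-defined edges and vertices. Its vertices are gluing vertices, and its edges partition $\Omega$ into clopen sets. The underlying graphs form the **graph family**.

The following facts are immediate.

- Any two marked graphs have a common expansion.
- $\Gamma$ acts on marked graphs by changing the marking. Each isomorphism between the underlying graphs of $x$ and $y$ is induced by a unique $g\in\Gamma$ with $gx=y$.

In particular, stabilizers are finite, and there are finitely many orbits of marked graphs of each size.

## 3. A criterion using arbitrary local moves

A **move** consists of graphs $P,Q$ with $|Q|<|P|$, a set $B$ of vertices of $P$, and a rearrangement $\varphi:P\to Q$ sending $B$ to vertices of $Q$.

An **occurrence** of this move in a marked graph $x$ is an embedding $P\to x$ such that every vertex of $P$ meeting an edge outside $P$ lies in $B$. Its **support** is the set of edges in the image. To apply the occurrence, replace $P$ by $Q$, glued along $B$, and transport the marking by $\varphi$. Occurrences with disjoint supports can be applied independently.

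The inverses of simple expansions give finitely many moves, called **contractions**. Their supports are the collapsible subgraphs.

Fix a finite set $\mathcal M$ of moves containing the contractions. Let $\Lambda(x)$ be the flag complex whose simplices are the sets of occurrences in $x$ with pairwise disjoint supports.

**Proposition 3.1.** *Let $n\ge1$. If $\Lambda(x)$ is $(n-1)$-connected whenever $|x|$ is sufficiently large, then $\Gamma$ has type $F_n$.*

*Proof.* We build a $\Gamma$-complex $L$, which need not be contractible. It has one cube $[0,1]^\sigma$ for each pair $(x,\sigma)$, where $x$ is a marked graph and $\sigma$ is a possibly empty simplex of $\Lambda(x)$.

For $\tau\subseteq\sigma$, let $x\tau$ be the result of applying $\tau$. For disjoint $\tau,\eta\subseteq\sigma$, consider the face on which the coordinates in $\tau$ are $1$, those in $\eta$ are free, and the rest are $0$. We identify this face with the cube $(x\tau,\eta)$. The complex $L$ is connected, since common expansions exist.

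Let $L_t$ be the union of the cubes $(x,\sigma)$ with $|x|\le t$. For fixed $x$, the cubes $(x,\sigma)$ form a cone on $\Lambda(x)$. The base of this cone consists of the faces not containing $x$, and it is attached to $L_{|x|-1}$. So for large $t$ the inclusion $L_t\to L$ is $n$-connected. The same then holds for
$$E\Gamma\times_\Gamma L_t\longrightarrow E\Gamma\times_\Gamma L .$$

The complex $L_t$ has finitely many orbits of cells, with finite stabilizers. Finite groups have classifying spaces of finite type. Hence the left side is homotopy equivalent to a complex of finite type, by the rebuilding lemma [Ge, §6.1]. Therefore $E\Gamma\times_\Gamma L$ is homotopy equivalent to a complex with finite $n$-skeleton.

Next we construct an equivariant map $E\Gamma\to L$. For a marked graph $y$, let $L(y)$ consist of the cubes $(x,\sigma)$ where $x$ is an expansion of $y$ and each member of $\sigma$ undoes one of the simple expansions leading from $y$ to $x$. For $x\ne y$, the available contractions of this kind span a nonempty simplex. Filtering by size as above shows that $L(y)$ is contractible. Also $L(y')\subseteq L(y)$ if $y'$ is an expansion of $y$.

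The poset $\mathcal P$ of marked graphs under expansion is directed, so $|\mathcal P|$ is contractible. Thus $E\Gamma\times|\mathcal P|$ is another free contractible $\Gamma$-complex. To a product of a cell of $E\Gamma$ with a chain $y_0<\dots<y_k$, assign the contractible carrier $L(y_0)$. This assignment is equivariant, and the carrier of a face lies in the carrier of the cell. Extending over one orbit of cells at a time gives the required map.

This map gives a section of $E\Gamma\times_\Gamma L\to B\Gamma$. So $B\Gamma$ is dominated by a complex with finite $n$-skeleton. By Wall [Wa, Theorem A], it is homotopy equivalent to such a complex. ∎

We will use [BF, Theorem 4.9]. It states that a finite flag complex is $(n-1)$-connected if it has an $ns$-simplex such that every vertex is adjacent to all but at most $s$ vertices of that simplex. The next lemma is a special case.

**Lemma 3.2.** *If all supports have at most $s$ edges and $x$ has $ns+1$ occurrences with pairwise disjoint supports, then $\Lambda(x)$ is $(n-1)$-connected.*

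## 4. Finitely many orbits on pairs implies type $F_\infty$

Throughout this section we assume the hypotheses of Theorem A and condition (a).

Put $\rho=\max_c|R_c|$. Expansion does not decrease the number of edges at a vertex. So finite branching gives a bound $\Delta$ on this number for all marked graphs. Since each $R_c$ is connected, all marked graphs have the same number $\kappa$ of components.

A **region** is a clopen set $U\subseteq\Omega$. It corresponds to a subgraph $P$ of some marked graph. Define:

- $\partial U$, the set of vertices incident both with an edge of $P$ and with an edge outside $P$;
- $\|U\|$, the least value of $|Q|$ over all rearrangements $P\to Q$ sending $\partial U$ to vertices of $Q$.

Both are unchanged by expansion, so they are well defined. We have $\partial(gU)=g\,\partial U$ and $\|gU\|=\|U\|$. Cells have norm $1$. Replacing edge-disjoint subgraphs independently gives
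$$\|U\sqcup U'\|\le\|U\|+\|U'\|.$$

An **annulus** is a region $C\setminus C'$, where $C'\subseteq C$ are cells. It has at most four boundary vertices.

**Lemma 4.1.** *If $\Gamma$ has finitely many orbits on $k$-tuples of gluing vertices, then there is $N_k$ such that $\|U\|\le N_k$ whenever $|\partial U|\le k$.*

*Proof.* Fix a finite set $F$ of gluing vertices and an expansion containing it. Consider the equivalence relation on edges generated by sharing a vertex outside $F$. It has at most $\Delta|F|+\kappa$ classes. A region with boundary in $F$ that is defined in this expansion is a union of classes.

The bound does not depend on the expansion. So only finitely many regions have boundary in $F$. Hence the regions with $|\partial U|\le k$ form finitely many orbits. ∎

In particular $N_2$ exists. The next lemma is the passage from two boundary vertices to four.

**Lemma 4.2.** *Annuli have bounded norm.*

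*Proof.* Let the annulus be $C(e_0)\setminus C(e_l)$, where each $e_i$ is a child of $e_{i-1}$. Work in an expansion containing $e_l$ and all siblings of $e_1,\dots,e_l$.

Let $T_i$ be the set of endpoints of $e_i$. The $i$th **step** $A_i$ is the subgraph that replaces $e_{i-1}$, with the edge $e_i$ deleted and all vertices kept. It contains $T_{i-1}\cup T_i$, and it meets the rest of the graph only in these vertices. Moreover:

> (†) A vertex lying in $A_i$ and $A_j$, where $i<j$, lies in each of $T_i,\dots,T_{j-1}$.

Call $A_i$ **wide** if it contains two vertex-disjoint paths from $T_{i-1}$ to $T_i$, where one-vertex paths are allowed. Otherwise call it **narrow**. A connected wide step is a **rung**.

*Reduction to wide steps.* Suppose $A_i$ is narrow. By Menger's theorem, some set $Z$ of at most one vertex meets all paths in $A_i$ from $T_{i-1}$ to $T_i$. Add to $C(e_i)$ the cells of all edges of $A_i$ having an endpoint in a component of $A_i-Z$ that meets $T_i$. These components miss $T_{i-1}$. So the resulting region $W_i$ satisfies
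$$C(e_i)\subseteq W_i\subseteq C(e_{i-1}),\qquad \partial W_i\subseteq Z.$$

Let $A_i$ and $A_j$ be the first and last narrow steps. Then $W_i\setminus W_j$ has at most two boundary vertices, so its norm is at most $N_2$. The rest of the annulus consists of at most $2\rho$ cells and two annuli all of whose steps are wide.

We may therefore assume that all steps are wide. Write $T_i=\{a_i,b_i\}$, labelled so that the two paths in $A_i$ join $a_{i-1}$ to $a_i$ and $b_{i-1}$ to $b_i$.

*Runs without rungs.* A step that is not a rung has exactly two components, since it is a connected graph minus one edge. One component contains $a_{i-1},a_i$, and the other contains $b_{i-1},b_i$.

In a run of consecutive such steps, the union of the $a$-components is disjoint from the union of the $b$-components, by (†). Each union has at most two boundary vertices. So the run has norm at most $2N_2$. It remains to bound the number of rungs.

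*An invariant of pairs.* For distinct gluing vertices $a,b$, let $d(a,b)$ be the supremum of the numbers $r$ with the following property: some marked graph containing $a$ and $b$ has $r$ pairwise vertex-disjoint connected subgraphs, each meeting every path from $a$ to $b$. This property persists under expansion, and $d$ is $\Gamma$-invariant. By (a), the *finite* values of $d$ have an upper bound $D$.

We claim that $d(a,b)$ is finite if some marked graph $y$ contains edge-disjoint paths $\alpha,\beta$ from $a$ to $b$. Pass to a common expansion of $y$ and a graph with $r$ separating subgraphs as above. Each separating subgraph meets the expansions of both $\alpha$ and $\beta$. If it contained no vertex of $y$, then by connectedness it would lie inside a single edge of $y$. That edge would belong to both $\alpha$ and $\beta$, which is impossible. So $r$ is at most the number of vertices of $y$.

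*Counting rungs.* Each vertex of a rung is incident with an edge of that rung. So a vertex lies in at most $\Delta$ rungs. By (†), taking every $\Delta$th rung gives pairwise vertex-disjoint rungs. Suppose that there are $r+2$ of these, the first being $A_i$ and the last $A_j$.

Put $a=a_i$ and $b=a_{j-1}$. There are two edge-disjoint paths from $a$ to $b$. One follows the $a$-paths. The other crosses $A_i$ to $b_i$, follows the $b$-paths to $b_{j-1}$, and crosses $A_j$. Hence $d(a,b)\le D$.

Each of the $r$ intermediate chosen rungs $A_k$ contains $T_k$, which meets every path from $a$ to $b$. So $r\le D$. This bounds the number of rungs and proves the lemma. ∎

**Lemma 4.3.** *Condition (b) holds, and $\Gamma$ is locally attracting.*

*Proof.* The complement of $k$ disjoint subcells in a cell is a disjoint union of annuli and cells, whose number is bounded in terms of $k$. To see this, remove the annulus down to the smallest cell containing all the subcells. If $k>1$, split that cell into its children and use induction.

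Given $k$ gluing vertices, choose an expansion containing them and an edge at each. By Lemma 4.2, the complement of the chosen cells has norm bounded in terms of $k$. So the given vertices are vertices of a marked graph of bounded size. There are finitely many isomorphism types of such graphs with a distinguished $k$-tuple of vertices. This proves (b).

Now let $e$ be an edge at a vertex $v$ of an expansion $E$. Choose successive children $e=e_0,e_1,\dots$, all incident with $v$. Replace the annulus $C(e)\setminus C(e_j)$ by a graph of minimal size. This gives marked graphs $x_j$ of bounded size, each containing $e_j$ and all edges of $E$ other than $e$.

For some $j<k$ there is an isomorphism $x_j\to x_k$ that fixes those other edges and sends $e_j$ to $e_k$. The corresponding element of $\Gamma$ is supported in $C(e)$ and has $C(e_j)$ as an attracting cell. ∎

By Lemma 4.1, every $N_k$ now exists. Put
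$$M=N_{8\Delta}+2,\qquad s=(\rho+1)M.$$

**Lemma 4.4.** *For every $m$, every sufficiently large marked graph $x$ has $m$ edge-disjoint subgraphs, each with between $M$ and $s$ edges and at most $8\Delta$ boundary vertices.*

*Proof.* Choose a point $p_e\in\Omega$ in the region of each edge $e$ of $x$. For a region $W$, let $x[W]$ be the subgraph formed by the edges with $p_e\in W$, and put $w(W)=|x[W]|$.

First we bound the boundary of $x[W]$. Work in an expansion of $x$ in which $W$ is a subgraph. Suppose a vertex of $x$ meets edges $e\in x[W]$ and $e'\notin x[W]$. The union of the expansions of $e$ and $e'$ is connected, and it has edges both inside and outside $W$. It therefore contains a vertex of $\partial W$.

Each vertex of $\partial W$ lies in the expansions of at most $\Delta$ edges of $x$. So $x[W]$ has at most $2\Delta|\partial W|$ boundary vertices. It thus suffices to find $m$ disjoint cells or annuli $W$ with $M\le w(W)\le s$.

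Call a cell **heavy** if $w(C)\ge M$. The points $p_e$ are distinct and $M\ge2$, so the heavy cells form a finite forest. Its leaves are disjoint cells with $M\le w(C)\le\rho M$. If there are at least $m$ leaves, we are done.

Otherwise, partition the forest into fewer than $2m$ chains $C_0\supset\dots\supset C_l$, where $C_{i+1}$ is the only heavy child of $C_i$, and $C_l$ is a leaf or has several heavy children. Each $p_e$ lies in a non-heavy cell of $G_0$, in some $C_0\setminus C_l$, or in a non-heavy child of some $C_l$. Therefore
$$|x|\le M|G_0|+\sum_{\text{chains}}\bigl(w(C_0\setminus C_l)+\rho M\bigr).$$
If $|x|$ is large, some chain has $w(C_0\setminus C_l)\ge ms$. Each difference $C_i\setminus C_{i+1}$ has weight at most $\rho M$. Cut this chain each time the accumulated weight reaches $M$. This gives the required $m$ annuli. ∎

**Proof that (a) implies (b) and (c).** By Lemma 4.3, only type $F_\infty$ remains. Let $\mathcal M$ consist of the contractions and one move for each isomorphism type of pair $(P,B)$ with $|P|\le s$ that admits a move. This set is finite.

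Each subgraph in Lemma 4.4 has more than $N_{8\Delta}$ edges, so it is the support of an occurrence. The bound $s$ does not depend on $m$. Taking $m=ns+1$, Lemma 3.2 and Proposition 3.1 give type $F_n$ for every $n$. ∎

## 5. An obstruction to type $FP_k$

The next result holds for any system and any subgroup. In particular, it applies to all subgroups of $V$.

**Theorem 5.1.** *Let $H\le\Gamma$ have type $FP_k$. Consider the tuples of cells $(C_1,\dots,C_k)$ for which there are $h_1,\dots,h_k\in H$, with pairwise disjoint supports, such that $C_i$ is attracting for $h_i$. Call two tuples equivalent if an element of $H$ maps each cell of the first canonically onto the corresponding cell of the second. Then there are finitely many equivalence classes.*

*Proof.* For an edge $e$ of an expansion of $G_0$, let $z_e$ be the map $\omega\mapsto e\omega$ onto $C(e)$, labelled with the colour of $e$. Let $Z$ be the set of these maps, and put
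$$\mathcal C=\{h\circ z:h\in H,\ z\in Z\}.$$
A rearrangement is canonical on all but finitely many cells. So $hZ\mathbin{\triangle}Z$ is finite, and
$$\beta(h)=\mathbf 1_{hZ}-\mathbf 1_Z$$
is a $1$-cocycle with values in the permutation module $\mathbb Z[\mathcal C]$.

Consider the cup power $[\beta]^k\in H^k(H;\mathbb Z[\mathcal C^k])$. Since $H$ has type $FP_k$, this class is represented by a homomorphism from a finitely generated projective module. It therefore comes from $H^k(H;\mathbb Z[\Sigma])$ for some finite union of orbits $\Sigma\subseteq\mathcal C^k$.

Take $C_i=C(e_i)$ and $h_i$ as in the statement. It suffices to show that $(z_{e_1},\dots,z_{e_k})\in\Sigma$.

Put $\mathcal O_i=\{h_i^mz_{e_i}:m\in\mathbb Z\}$. The images of these maps strictly decrease as $m$ increases, so the maps are distinct. They belong to $Z$ for $m\ge0$. They do not belong to $Z$ for $m\ll0$, because only finitely many cells contain $C_i$.

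The element $h_i$ has just one fixed point in $C_i$. So $C_i$ and all its $h_i$-translates lie in the support of $h_i$. Hence $h_j$ fixes every member of $\mathcal O_i$ when $j\ne i$.

The $h_i$ commute and define a homomorphism $\mathbb Z^k\to H$. Let $\varepsilon_i:\mathbb Z[\mathcal C]\to\mathbb Z$ sum the coefficients over $\mathcal O_i$. This map is $\mathbb Z^k$-invariant, and the preceding observations give
$$\varepsilon_i(\beta(h_i))=-1,\qquad \varepsilon_i(\beta(h_j))=0\quad(j\ne i).$$
So $\varepsilon_1\otimes\dots\otimes\varepsilon_k$ sends the pullback of $[\beta]^k$ to a generator of $H^k(\mathbb Z^k;\mathbb Z)$. In particular, it does not vanish on $\mathbb Z[\Sigma]$.

Thus $\Sigma$ meets $\mathcal O_1\times\dots\times\mathcal O_k$. This product is a single $\mathbb Z^k$-orbit, so it is contained in $\Sigma$. ∎

**End of the proof of Theorem A.** The implications (b)$\Rightarrow$(a) and (c)$\Rightarrow$(d) are trivial.

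Assume (d), and let $u\ne v$ be gluing vertices. Choose an expansion containing both in which they are not adjacent. Local attraction gives two elements with disjoint supports, having attracting cells with endpoints $u$ and $v$ respectively.

By Theorem 5.1, such pairs of cells form finitely many classes. Canonical maps preserve endpoints. So pairs of distinct gluing vertices form finitely many orbits, and (a) follows. ∎

## 6. Consequences

**Proof of Corollary B.** Given two gluing vertices, choose a marked graph of least size containing both. A vertex is interior to at most one member of a family of edge-disjoint collapsible subgraphs. If the graph had three such subgraphs, we could contract one and keep both vertices, contradicting minimality.

So the graph is one of finitely many exceptions. This gives (a), and hence type $F_\infty$.

All but finitely many graphs in the basilica family have two edge-disjoint collapsible subgraphs (see [BF, Example 4.5]). The basilica group is not of type $FP_2$, so two is not enough. ∎

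**Example 6.1.** Use two colours $a,b$, and a single $a$-edge as the base graph. Let $R_a$ consist of an $a$-edge from the initial vertex to a vertex $p$, a $b$-edge from $p$ to the terminal vertex, and a $b$-edge from $p$ to a new leaf. Denote this graph by $a[b]b$, and let $R_b=b[a]a$.

Repeatedly expanding the unique $a$-edge gives arbitrarily large graphs with exactly one collapsible subgraph, even if orientations are ignored. So this system satisfies neither the $F_\infty$ criterion of [BF] nor that of [PT].

Write $\simeq$ for the existence of a rearrangement fixing the terminals. Then
$$a[a]a\simeq a[b]b[a]a\simeq a[b]b\simeq a.$$
By symmetry, $x[y]y\simeq x$ for all colours $x,y$.

Every expansion is a rooted tree in which each branch vertex has two outgoing edges of the same colour. A reduction $x[y]y\to x$ preserves this property. It can be made at any leaf whose neighbour is a branch vertex, and it removes just those two vertices.

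Two prescribed vertices obstruct the reduction at no more than four leaves. So any two gluing vertices lie in a marked graph of bounded size. By Theorem A, the group has type $F_\infty$.

**Proof of Corollary C.** The degree assumption gives finite branching.

*Local attraction.* Let $\alpha,\beta$ be the edges of $R$ at its initial and terminal vertices. Expand an edge $e$, and then expand either $e\alpha$ or $e\beta$. Each choice replaces $e$ by a chain of three edges separated by two copies of the remainder of $R$.

In the source–sink case these two chains are isomorphic, as in [BF, Proposition 2.8]. In the symmetric case they are isomorphic after reversing the middle edge. This reversal is a rearrangement: expand the edge, apply the automorphism of $R$, and contract.

In both cases we obtain an element $g$ supported in $C(e)$, with $C(e\beta)$ attracting for $g$ and $C(e\alpha)$ attracting for $g^{-1}$. So $\Gamma$ is locally attracting. By Theorem A, it suffices to show that (a) fails.

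*Case 1: a simple path between the terminals contains an edge $\epsilon$ lying on a cycle.* For a non-loop edge $e$, every step of $C(e)\setminus C(e\epsilon^k)$ is a rung. If (a) held, the proof of Lemma 4.2 would bound $k$, which is absurd.

*Case 2: there is no such path.* Then a unique simple path, the spine, joins the terminals. Expansion subdivides an edge and attaches connected graphs at single vertices.

For vertices $a,b$ in the same component, let $\ell(a,b)$ be the number of blocks, other than bridges, in which a simple path from $a$ to $b$ has an edge. This number does not depend on the path and is unchanged by expansion. So it is $\Gamma$-invariant.

Let $\epsilon$ lie on a cycle of $R$. The spine has length at least two. So there is a word $w=\epsilon\sigma\sigma'$, with $\sigma,\sigma'$ on the spine, such that $ew$ contains neither endpoint of $e\epsilon$.

A path from an endpoint of $e$ to an endpoint of $ew^k$ must use an edge in the subdivision of $ew^i\epsilon$ for each $0\le i<k$. These subdivisions lie in distinct blocks, none of which is a bridge. Thus $\ell$ is unbounded, and (a) fails. ∎

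## 7. Proof of Theorem D

Fix $n\ge2$. The base graph is one vertex with $n$ loops. The replacement graph $R$ has initial vertex $\iota$, terminal vertex $\tau$, and two further vertices $u,w$. It has two components:

- $R^\iota$ has edges $\iota\to u$ and $u\to\iota$, and $n-1$ loops at $u$;
- $R^\tau$ has an edge $w\to\tau$, and $n-1$ loops at $w$.

This system is expanding in the sense of [BF]. Let $\Gamma=\Gamma_n$ be its rearrangement group.

### 7.1 Half-edges

For a directed graph $G$, define $G^\flat$ by replacing each edge with two edges of arity one: an $O$-edge at its source and an $I$-edge at its target. Consider the system with base graph $G_0^\flat$ and rules
$$R_O=(R^\iota)^\flat,\qquad R_I=(R^\tau)^\flat,$$
whose terminals are $\iota$ and $\tau$ respectively.

Conversely, define $H^\sharp$ by replacing each $O$-edge of $H$ with $R^\iota$ and each $I$-edge with $R^\tau$. Both operations take expansions to expansions and isomorphisms to isomorphisms. The graphs $G^{\flat\sharp}$ and $H^{\sharp\flat}$ are the full expansions of $G$ and $H$. So the two systems have isomorphic rearrangement groups. We use the second system from now on.

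Let the **star** $S_j$ be one vertex with $n$ $O$-edges and $j$ $I$-edges. Write $+$ for edges sharing the terminal, and $kS_j$ for $k$ disjoint stars. The base graph is $S_n$; call its vertex $v_0$. The rules are
$$O\longrightarrow (O+I)\sqcup S_n,\qquad I\longrightarrow I\sqcup S_{n-1}.$$
Expansion preserves the number of $O$-edges at each vertex. So every marked graph is a disjoint union of stars.

Expanding an $O$-edge gives $S_{n-1}\simeq2S_n$. Hence
$$I\simeq I\sqcup2S_n. \tag{1}$$
Expand an $O$-edge and then its $O$-child at the terminal, and absorb the two new stars using (1). This gives
$$O\simeq O+I+I. \tag{2}$$
Fix one rearrangement (2) obtained in this way.

By (2), $S_j\simeq S_{j+2}$. So every star is equivalent to $S_n$ or to $S_{n-1}\simeq2S_n$. By (1), $3S_n\simeq S_n$. It follows that
$$\text{every nonempty union of stars is equivalent to }S_0\text{ or }S_1. \tag{3}$$

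### 7.2 Type $F_{n-1}$

The next lemma is modelled on Brown's analysis of Houghton's groups [Br, §5].

**Lemma 7.1.** *Let $\Lambda$ be the complex of pairwise disjoint subfamilies of a finite indexed family of nonempty sets. Let $A,P$ be disjoint sets with $|A|=k\ge1$ and $|P|\ge4k$. Suppose that:*

- *each member of the family contains at most one point of $A$ and at most two points of $P$;*
- *every set $\{a,p,q\}$, with $a\in A$ and distinct $p,q\in P$, is a member.*

*Then $\Lambda$ is $(k-2)$-connected.*

*Proof.* For $k=1$ the complex is nonempty. Let $k>1$, and fix a member $\alpha=\{a,p,q\}$. Start with the cone spanned by $\alpha$ and the members disjoint from it. Add the remaining vertices one at a time, beginning with those that contain $a$.

When a vertex $\gamma$ is added, its link is the disjointness complex of the earlier members that are disjoint from $\gamma$. Choose $A'\subseteq A\setminus\gamma$ of size $k-1$, and put $P'=P\setminus(\gamma\cup\{p,q\})$. Then $|P'|\ge4(k-1)$.

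Every triple formed from $A'$ and $P'$ is disjoint from $\gamma$ and has already been added. Indeed, such a triple is disjoint from $\alpha$ unless it contains $a$, and it can contain $a$ only if $a\notin\gamma$.

By induction the link is $(k-3)$-connected. Coning it off preserves $(k-2)$-connectedness. ∎

Let $\mathcal M$ consist of:

- the two contractions;
- the move $O+I+I\to O$ given by (2);
- for all $i,j<4n$, a move without terminals from $S_i\sqcup S_j$ to $S_0$ or $S_1$, given by (3).

Moves of the last kind decrease size because $2n>n+1$.

Suppose $x$ contains a star $S_j$ with $j\ge4n$. Each support contains at most one of its $O$-edges and at most two of its $I$-edges. Lemma 7.1 with $k=n$ shows that $\Lambda(x)$ is $(n-2)$-connected.

Suppose instead that $x$ has no such star. As $|x|$ grows, so does the number of disjoint pairs of stars. Each pair supports a move. By Lemma 3.2, $\Lambda(x)$ is $(n-2)$-connected once $|x|$ is large.

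By Proposition 3.1, $\Gamma$ has type $F_{n-1}$. In particular, it is finitely generated.

### 7.3 Failure of type $FP_n$

Let $Y=\{1,\dots,n\}\times\mathbb N$. Let $\widehat H$ be the group of permutations of $Y$ that eventually map each ray to some ray by a translation. Houghton's group $H_n$ is the finite-index subgroup that does not permute the rays. It is finitely generated and not of type $FP_n$ [Br, Theorem 5.1].

Let $H\le H_n$ be the finite-index subgroup of elements whose translation lengths are all even. We show that $H$ is a quasi-retract of $\Gamma$.

*A Lipschitz map $\Gamma\to\widehat H$.* Let $v$ be a gluing vertex. In expansions of the base graph, identify each $I$-edge at $v$ with its unique child at $v$. Let $Y_v$ be the set of resulting classes.

Under repeated expansion, each of the $n$ original $O$-edges at $v$ produces an infinite sequence of elements of $Y_v$. So $Y_v$ consists of $n$ rays and a finite set. Choose a bijection $\theta_v:Y_v\to Y$ that is eventually a translation on each ray. Every $v\ne v_0$ is a copy of $u$ or $w$. We make the same choice for all copies of $u$, and the same choice for all copies of $w$.

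An element $g\in\Gamma$ induces a bijection $g_v:Y_v\to Y_{gv}$. Put
$$\sigma(g,v)=\theta_{gv}\,g_v\,\theta_v^{-1}\in\widehat H.$$
Then $\sigma(gh,v)=\sigma(g,hv)\,\sigma(h,v)$.

If $g$ is given by an isomorphism $E\to E'$, then $\sigma(g,v)=1$ for every $v$ that is not a vertex of $E$. So $\sigma(g,\cdot)$ takes finitely many values. It follows that $r(g)=\sigma(g,v_0)$ is Lipschitz for right-invariant word metrics.

*A section over $H$.* Identify $Y_{v_0}$ with $Y$ by $\theta_{v_0}$. For $\mathbf k=(k_1,\dots,k_n)$, apply (2) $k_i$ times to the $i$th $O$-edge of the base graph. The resulting marked graph $x_{\mathbf k}$ is a single star. Its $I$-edges correspond to the $n$ initial elements of $Y_{v_0}$ and the first $2k_i$ elements of the $i$th ray, for each $i$.

Let $h\in H$ have translation vector $2\mathbf t$. For large $\mathbf k$, define an isomorphism $x_{\mathbf k}\to x_{\mathbf k+\mathbf t}$ that acts by $h$ on the $I$-edges and preserves the numbering of the $O$-edges. This gives an element $\hat h\in\Gamma$.

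Applying (2) to corresponding $O$-edges does not change $\hat h$, so $\hat h$ is independent of $\mathbf k$. Hence $h\mapsto\hat h$ is a homomorphism, and $r(\hat h)=h$.

Since $H$ has finite index in $\widehat H$, we obtain Lipschitz maps $H\to\Gamma\to H$ whose composite is the identity. By Alonso's theorem [Al], type $FP_n$ passes to such quasi-retracts. Since $H$ is not of type $FP_n$, neither is $\Gamma$.

### 7.4 Virtual simplicity

In this subsection, "expansion" means an expansion of the base graph. Every star in an expansion has at least $n-1\ge1$ $I$-edges.

**Lemma 7.2.** *$\Gamma$ is generated by the automorphism groups of expansions.*

*Proof.* Let $N$ be the subgroup they generate. If two expansions lie in the same $N$-orbit, then every isomorphism between them defines an element of $N$.

Record a sequence of simple expansions as a word in letters $O_s,I_s$, meaning "expand an edge of this colour at the star $s$". Name the stars $v_0,u_1,u_2,\dots,w_1,w_2,\dots$, where the $i$th $O$-letter creates $u_i$ and the $i$th $I$-letter creates $w_i$. We consider only words in which each letter refers to a star that already exists.

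For two expansions with named stars, write $\approx$ if an element of $N$ carries one to the other and preserves names. Equivalently, they lie in the same $N$-orbit and are isomorphic as named graphs.

Edges of one colour at one star are permuted transitively by automorphisms. So a word determines a named expansion up to $\approx$, and $p\approx q$ implies $pz\approx qz$.

There is also a cancellation rule. If $p$ and $q$ give isomorphic named graphs and $pz\approx qz$, then $p\approx q$. This holds because the isomorphism extends to the further expansions and so defines an element of $N$.

*(i) Words with the same letters and multiplicities are equivalent.*

Suppose that distinct letters $a,b$ are both available after $p$. Then $pab$ and $pba$ can be realized by expanding the same two edges. At worst, the names of two new isomorphic stars are exchanged. So $pab\approx pba$.

Given two words with the same letters and multiplicities, move the first letter of one to the front of the other by such exchanges. Then do the same for the second letter, and so on. This proves (i).

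*(ii) $pI_s\approx pI_t$ for any stars $s,t$ that exist after $p$.*

Suppose $t$ has $k\ge0$ more $I$-edges than $s$. After $pO_s^k$, an automorphism exchanges $s$ and $t$. So $pO_s^kI_s$ and $pO_s^kI_t$ lie in one $N$-orbit. They are also isomorphic as named graphs, so they are equivalent. By (i), $pI_sO_s^k\approx pI_tO_s^k$. Cancelling $O_s^k$ proves (ii).

Now let $g\in\Gamma$ be given by an isomorphism between expansions with words $p,p'$. Each letter adds one star. An $O$-letter adds $n+1$ $I$-edges, and an $I$-letter adds $n-1$. So $p$ and $p'$ have the same number of letters of each colour, and they produce the same set $\mathcal S$ of names.

Choose a large $J$. Append $O$-letters to $p$ until every star in $\mathcal S$ has exactly $J$ $I$-edges. Append to $p'$ the letters that correspond to these under the isomorphism. Then $g$ is still given by an isomorphism between the resulting expansions.

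In both new words, the letter $O_s$, for $s\in\mathcal S$, occurs exactly $J-j_s$ times, where $j_s$ is the number of $I$-edges that $s$ had when it was created. No other $O$-letters occur. By (ii), we may replace every $I$-letter by $I_{v_0}$. By (i), the two words are then equivalent. Hence $g\in N$. ∎

Give $\Omega$ the probability measure that divides mass equally among the edges of the base graph, and then equally among the children of each edge.

**Lemma 7.3.** *$\Gamma$ is generated by involutions supported in clopen sets of measure less than $1/2$.*

*Proof.* Let $E^{(k)}$ be the $k$th full expansion of an expansion $E$. Then $\operatorname{Aut}(E)\le\operatorname{Aut}(E^{(k)})$. The latter group is generated by involutions that exchange two edges at one star or exchange two isomorphic stars.

A star of $E^{(k)}$ has at most $|E|+nk$ edges, each of measure at most $2^{-k}$. So for large $k$, every star has measure less than $1/4$. Now apply Lemma 7.2. ∎

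**Lemma 7.4.** *For every proper clopen set $U\subset\Omega$ and every cell $C$, some $g\in\Gamma'$ satisfies $gU\subseteq C$.*

*Proof.* After expansion, any cell contains any prescribed finite collection of whole stars $S_j$ with $j\ge n-1$. To obtain them, first create copies of $S_{n-1}$ by expanding $I$-edges, and then enlarge these by expanding their $O$-edges.

In particular, the complement of $U$ contains a whole star. So we may enlarge $U$ to a proper union of stars of some expansion.

Choose disjoint cells $C_1\subseteq\Omega\setminus U$ and $C_2\subseteq C$. Find disjoint copies $U_1,U_1'\subseteq C_1$ and $U_2\subseteq C_2$ of this union of stars. The $3$-cycles $(U\ U_1\ U_1')$ and $(U_1\ U_2\ U_1')$ each lie in a symmetric group of degree three inside $\Gamma$, so they lie in $\Gamma'$. Their composite sends $U$ to $U_2$. ∎

We finish with the classical double commutator argument of Higman and Epstein. Let $K$ be $\Gamma$ or $\Gamma'$, and let $K_U$ be the subgroup of elements of $K$ supported in $U$. Let $M$ be a nontrivial normal subgroup of $K$.

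Choose $m\in M$ and a cell $C$ with $mC\cap C=\varnothing$. For $a,b\in K_C$ we have
$$[a,b]=[[a,m],b]\in M.$$
By Lemma 7.4, it follows that
$$[K_U,K_U]\le M\quad\text{for every proper clopen set }U. \tag{4}$$

First take $K=\Gamma$. Any two generators from Lemma 7.3 are supported in a common proper clopen set. By (4), they commute modulo $M$. So every nontrivial normal subgroup of $\Gamma$ contains $\Gamma'$.

Now take $K=\Gamma'$. The groups $[K_U,K_U]$ generate a normal subgroup of $\Gamma$. This subgroup is nontrivial, since it contains the alternating group on five isomorphic stars in a cell. So it contains $\Gamma'$, and (4) gives $M=\Gamma'$. Hence $\Gamma'$ is simple.

Finally, $\Gamma/\Gamma'$ is a finitely generated abelian group generated by elements of order at most two, so it is finite. This completes the proof of Theorem D. ∎

**Remark.** Any finitely many stars can be made isomorphic by expansion and then permuted arbitrarily. So $\Gamma_n$ is $k$-transitive on gluing vertices for every $k$. Thus condition (a) does not imply type $F_\infty$ if the standing hypotheses of Theorem A are dropped.
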